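# Greybody Factors and the Interacting D-Brane String

Claude

*Autonomous unpublished manuscript*

**Abstract**

The greybody factors of a near-extremal five-dimensional black hole coincide with the emission spectrum of a free effective string at leading order in the dilute gas and low energy expansions. Earlier attempts to obtain the first corrections from the string did not succeed. We show that they follow from two effects: the Nambu–Goto interaction on the string, and the propagation of the emitted particle in the Newtonian field of the branes. With the tension fixed by the entropy, the two pictures agree at next-to-leading order for every partial wave of neutral and charged minimal scalars. The ratios of the brane charges and of the left and right temperatures are arbitrary. The only new freedom is one contact term per partial wave, which cancels in ratios of rates at equal frequency.

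## 1. Introduction

The D-brane state counting of [1] was soon extended to near-extremal black holes, whose excitations form a gas on a long effective string [2,3]. Das and Mathur [4] found that this string radiates at the Hawking rate. Maldacena and Strominger [5] then showed that it also accounts for the greybody factors. In both of their calculations, a minimal scalar of energy $k_0$ and Kaluza–Klein charge $k_5$ is emitted in the S-wave with occupation number

$$
n_0^{(0)}=\frac{\pi^2q_1q_5\,\omega^4}{4\,(e^{2\pi a}-1)(e^{2\pi b}-1)},\qquad a=\frac{k_0-k_5}{4\pi T_R},\qquad b=\frac{k_0+k_5}{4\pi T_L}. \tag{1.1}
$$

Here $\omega^2=k_0^2-k_5^2$, and $q_1,q_5$ are the squared radii associated with the onebrane and fivebrane charges. The temperature dependence of the higher partial waves was later explained as well [6,7,8].

These are leading order statements, and attempts to go further ran into disagreements. Klebanov and Mathur [9] found terms of relative order $q_5\omega^2$ and $q_5\omega^2\ln\omega r_0$ in the classical cross section, where $r_0$ is the horizon radius. Their string calculation did not produce them. Taylor-Robinson [10] obtained a logarithm from the quartic terms of the string action at zero temperature, but with the wrong coefficient. She attributed the failure to the presence of two scales in the geometry and only one on the string. The classical problem has since been pushed much further [11,12]. To our knowledge the corrections have not been matched by a microscopic calculation.

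More recent work supplies the language for such a calculation. The Nambu–Goto interaction is a $T\bar T$ deformation [13], whose single-trace version describes the thermodynamics of the fivebrane throat [14]. At zero temperature, deformations of this kind give operators a momentum-dependent weight [15,16], with a shift inversely proportional to the twist [17,18]. It was suggested in [19] that small asymptotically flat black strings also have a $T\bar T$-like description. On the other hand, supergravity correlators are known not to equal $T\bar T$ correlators to all orders [18,19].

In this paper we compare the two pictures at next-to-leading order, at finite temperature, for the asymptotically flat black hole. Define

$$
\alpha=q_1+q_5,\qquad T=\sqrt{T_LT_R},\qquad \theta=\pi^2\alpha T^2,\qquad w=l+1,\qquad h=1+\tfrac l2 . \tag{1.2}
$$

Let $n_l^{(0)}$ be the leading order occupation number in the $l$-th partial wave. We find that the black hole and the string both give

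$$
\begin{aligned}
\frac{n_l}{n_l^{(0)}}=1&+2\theta\Big\{w+(a-b)\,{\rm Im}\big[\psi(h+ia)-\psi(h+ib)\big]\Big\}\\
&-\frac{\alpha\omega^2}{2w}\Big\{2\ln(\Lambda_l\,\omega T)+{\rm Re}\big[\psi(h+ia)+\psi(h+ib)\big]-2\psi(2h)\Big\},
\end{aligned}\tag{1.3}
$$

where $\psi$ is the digamma function. For the black hole we show that the error is $O(\theta^2\ln^2\theta)$ and that $\Lambda_l=\pi\sqrt{q_1q_5}\,e^{-\psi(w)}$. For the string, $\Lambda_l$ is the coefficient of a contact term and depends on neither the state nor the momentum. It cancels in the ratio of rates from any two black holes with the same brane charges at the same $\omega$. The first correction to such a ratio is therefore predicted with no free parameter.

The physical content of (1.3) is as follows. The left and right movers on the string scatter off one another. This shifts the weight of the emitting operator, rescales the momentum it carries, and changes its normalization. One number, the tension, controls all three effects, and it is already fixed by the entropy. The potential barrier outside the horizon reproduces each of them in every partial wave. Thus the greybody factors encode the interaction of the string's excitations as well as their spectrum.

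As in [4,5], the effective string is taken as the model of the bound state. We keep one more order of its action, and do not derive that action from the D-brane gauge theory. We make no claim of agreement at second order, or at temperatures of order $\alpha^{-1/2}$.

Section 2 reviews the classical solution. Section 3 defines the expansion and the string model and fixes the tension. The semiclassical and string rates are computed in sections 4 and 5. Section 6 compares them and discusses absorption. Section 7 comments on strong coupling and on higher orders.

## 2. The Black Hole and its Entropy

We use string units and compactify on a circle of radius $R$ and a four-torus of volume $(2\pi)^4V$. The corrections we want lie outside the dilute gas approximation, so we need the exact solution [20]. Its six-dimensional Einstein metric is

$$
ds^2=\frac{-dt^2+dx^2+\frac{r_0^2}{r^2}(\cosh\sigma\,dt-\sinh\sigma\,dx)^2}{\sqrt{H_1H_5}}+\sqrt{H_1H_5}\left(\frac{dr^2}{1-r_0^2/r^2}+r^2d\Omega_3^2\right), \tag{2.1}
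$$

with $H_i=1+r_i^2/r^2$ and $r_i=r_0\sinh\gamma_i$. The integer charges enter through

$$
q_i=r_0^2\sinh\gamma_i\cosh\gamma_i,\qquad q_1=gQ_1/V,\qquad q_5=gQ_5 . \tag{2.2}
$$

Newton's constant is $G_5=\pi g^2/4RV$. The mass of the unexcited branes, $M=RQ_1/g+RVQ_5/g$, then satisfies

$$
4G_5M/\pi=q_1+q_5=\alpha . \tag{2.3}
$$

The solution is a static black string of temperature $T$, boosted with rapidity $\sigma$. We define the left and right temperatures thermodynamically, so that the ensemble is $\exp[-(E+P)/2T_L-(E-P)/2T_R]$. Then

$$
\frac1T=2\pi r_0\cosh\gamma_1\cosh\gamma_5,\qquad T_L=Te^{\sigma},\qquad T_R=Te^{-\sigma}. \tag{2.4}
$$

These reduce to the temperatures of [5] in the dilute gas region.

Departures from that region are measured by $v=\tanh\gamma_1\tanh\gamma_5$. From (2.2) and (2.4), the following relations hold exactly:

$$
r_0^2=\frac{4\pi^2q_1q_5T^2}{v},\qquad S=\frac{2\pi^2r_0^3\cosh\gamma_1\cosh\gamma_5\cosh\sigma}{4G_5}=\frac{2\pi^2RQ_1Q_5(T_L+T_R)}{v}. \tag{2.5}
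$$

We work on the branch for which $r_0\to0$ as $T\to0$. Using $1-\tanh^2\gamma_i=r_0^2\tanh\gamma_i/q_i$, we find

$$
v=1-2\theta+O(\theta^2). \tag{2.6}
$$

## 3. The Expansion and the Effective String

### 3.1. The Expansion Parameter

We send $\theta\to0$ at fixed $q_1$, $q_5$ and $l$, with $a$ and $b$ in a compact subset of $(0,\infty)$. Thus the frequency is comparable to the temperature, as in [5]. Since

$$
\alpha\omega^2=16\,ab\,\theta ,\tag{3.1}
$$

the low energy expansion and the expansion about the dilute gas are a single expansion in $\theta$.

We take $R$ large enough that finite size effects can be ignored. Both calculations are then covariant under boosts along $x$. In the rest frame of the black string the emitted particle has energy and momentum

$$
\kappa_0=2\pi T(a+b),\qquad \kappa_5=2\pi T(b-a). \tag{3.2}
$$

It suffices to work in this frame with general $\kappa_5$. This covers neutral and charged emission at every value of $T_L/T_R$.

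### 3.2. The Interaction

We describe the bound state by $N=Q_1Q_5$ strands, each carrying four bosons and four fermions and so having $c=6$. The strands may join into longer strings. In other words, the free theory is the symmetric orbifold of $T^4$.

Let each strand have tension $1/2\pi\alpha_s$. In static gauge, with $z=x+i\tau$, the Euclidean Nambu–Goto Lagrangian is

$$
\frac1{2\pi\alpha_s}\Big[1+2\,\partial X\cdot\bar\partial X-2(\partial X)^2(\bar\partial X)^2+\dots\Big].
$$

The stress tensor of a strand is $\mathcal T=-(\partial X)^2/\alpha_s$, so the quartic term is $-(\alpha_s/\pi)\mathcal T\bar{\mathcal T}$. Including the fermions in $\mathcal T$, the action to first order is

$$
I=I_0-\frac{\alpha_s}{\pi}\int dx\,d\tau\;\Psi,\qquad \Psi=\sum_{A=1}^N\mathcal T_A\bar{\mathcal T}_A . \tag{3.3}
$$

At temperature $T$ each strand has $\langle\mathcal T_A\rangle=\langle\bar{\mathcal T}_A\rangle=-\pi^2T^2$. The free energy per unit length is therefore $-N(\pi T^2+\pi^3\alpha_sT^4)$. After the boost, the entropy is

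$$
S=2\pi^2RN(T_L+T_R)\,(1+2\pi^2\alpha_sT^2). \tag{3.4}
$$

This equals (2.5) to first order if and only if

$$
\alpha_s=q_1+q_5=\alpha . \tag{3.5}
$$

We adopt this value, which has been obtained from thermodynamics before (see [7,10]). For $q_1\ll q_5$ it is the tension of a D-string fractionated among $Q_5$ fivebranes [21], and requires no input from gravity.

### 3.3. The Coupling to the Bulk

Consider a minimal scalar, such as an off-diagonal component of the $T^4$ metric. Its $l$-th partial wave couples to the string through $\int dt\,dx\,\phi_l\,\mathcal O_l$, where $\phi_l$ is the coefficient of $r^l$ in the field at the position of the branes. We use the standard identification of $\mathcal O_l$ (see [22]). It is a Virasoro primary of weights $(h,h)$ in the sector twisted by a cycle of length $w=l+1$. For $l=0$ it is the operator $\partial X^i\bar\partial X^j$ of [4].

At order $\alpha$ this vertex can acquire a correction $\alpha\,\phi_lY$, where $Y$ has weights $(h+1,h+1)$. Terms with derivatives of $\phi_l$ along the string take this form after integration by parts. Transverse Laplacians reduce to such derivatives by the wave equation.

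The correction enters the rate at first order through $\langle Y\mathcal O_l\rangle$. The thermal cylinder is conformal to the plane, so this correlator vanishes unless $Y$ has a component in the Virasoro family of $\mathcal O_l$. The only member of that family with the right weights is $\partial\bar\partial\mathcal O_l$. All possible corrections to the vertex at this order therefore multiply the rate by

$$
1+c_l\,\alpha\omega^2, \tag{3.6}
$$

with $c_l$ independent of the state and of the momentum.

## 4. Semiclassical Emission

The number of particles emitted per unit time in a given mode is $n_l\,dk_0/2\pi$. Hawking's formula gives

$$
n_l=\frac{P_l}{e^{2\pi(a+b)}-1}, \tag{4.1}
$$

where $P_l$ is the absorption probability. Expressions for $P_l$ with a frequency-dependent weight were obtained by matching in [9,8]. When $q_1\sim q_5$, however, the terms neglected at the matching point are as large as the effect we want. We therefore use a method that controls the error.

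In the rest frame the radial equation is

$$
\frac1{r^3}\frac{d}{dr}\Big[r(r^2-r_0^2)\frac{d\mathcal R}{dr}\Big]+\Big[H_1H_5\Big(\frac{\kappa_0^2}{1-r_0^2/r^2}-\kappa_5^2\Big)-\frac{l(l+2)}{r^2}\Big]\mathcal R=0 . \tag{4.2}
$$

Set $r=r_0\cosh(s/2)$ and $\mathcal R=\chi/\sqrt{\sinh s}$. Expanding the potential in partial fractions in $r^2$ gives, without approximation,

$$
\mathcal L\chi\equiv\chi''+\Big[\frac{\xi^2-\nu^2}{4}+U(s)+\frac\varepsilon4e^{-s}\Big]\chi=0, \tag{4.3}
$$

where

$$
\begin{gathered}
\varepsilon=\frac{\omega^2r_0^2}{4},\qquad \xi=\sqrt\varepsilon\,e^{s/2},\qquad \nu^2=w^2-\omega^2\big(r_1^2+r_5^2+\tfrac12r_0^2\big)-\kappa_0^2r_0^2,\\
U=\frac{(a+b)^2+\frac14}{4\sinh^2(s/2)}-\frac{v^2(a-b)^2+\frac14}{4\cosh^2(s/2)} .
\end{gathered}\tag{4.4}
$$

Note that $\varepsilon$ is of order $\theta^2$, and that

$$
\nu=w-\frac{\alpha\omega^2}{2w}+O(\theta^2). \tag{4.5}
$$

It is convenient to define $\hat h=(1+\nu)/2$, and to define $\hat a,\hat b$ by

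$$
\hat a+\hat b=a+b,\qquad \hat a-\hat b=v(a-b). \tag{4.6}
$$

Let $\chi_{\rm in}$ be the exact solution that behaves as $s^{1/2}(s/2)^{-i(a+b)}$ at the horizon. Let $\chi_{\rm out}$ be the exact solution that approaches $H^{(1)}_\nu(\xi)$ at infinity. Their fluxes ${\rm Im}(\chi^*\chi')$ are $-(a+b)$ and $1/\pi$. Expanding $\chi_{\rm in}$ in $\chi_{\rm out}$ and $\chi_{\rm out}^*$, we obtain

$$
P_l=\frac{4(a+b)}{\pi|W|^2},\qquad W=\chi_{\rm in}\chi_{\rm out}'-\chi_{\rm in}'\chi_{\rm out}. \tag{4.7}
$$

We approximate $\chi_{\rm in}$ everywhere by the product of a near zone and a far zone solution. Setting $\varepsilon=0$ in (4.3) gives a hypergeometric equation. With $Z=\tanh^2(s/2)$, its ingoing solution is

$$
F=\sqrt{\sinh s}\;Z^{-i(a+b)/2}(1-Z)^{1-\hat h}\,{}_2F_1\big(1-\hat h-i\hat a,\;1-\hat h-i\hat b;\;1-ia-ib;\;Z\big). \tag{4.8}
$$

Write $F=e^{\nu s/2}u(s)$. The hypergeometric series converges uniformly up to $Z=1$ because $\nu>0$. Hence $u$ is bounded, and Gauss's formula gives

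$$
u(\infty)=2^{\frac12-\nu}\,\frac{\Gamma(\nu)\,\Gamma(1-ia-ib)}{\Gamma(\hat h-i\hat a)\,\Gamma(\hat h-i\hat b)} . \tag{4.9}
$$

For the far zone we take $j=\Gamma(1+\nu)(2/\xi)^\nu J_\nu(\xi)$, which obeys $j''+\nu j'+\xi^2j/4=0$. The product then satisfies

$$
\mathcal L(Fj)=2e^{\nu s/2}u'j'+\frac\varepsilon4e^{-s}Fj . \tag{4.10}
$$

Now integrate the derivative of the Wronskian of $Fj$ with $\chi_{\rm out}$ from the horizon to infinity. At the horizon this Wronskian is $j|_{s=0}\,W$, since $F-\chi_{\rm in}=O(s^{5/2})$. At infinity we use the fact that the Wronskian of $J_\nu$ and $H^{(1)}_\nu$ with respect to $s$ is $i/\pi$. The result is the exact identity

$$
j|_{s=0}\;W=\frac i\pi\,u(\infty)\,\Gamma(1+\nu)\Big(\frac2{\sqrt\varepsilon}\Big)^{\nu}+\int_0^\infty ds\;\chi_{\rm out}\,\mathcal L(Fj). \tag{4.11}
$$

Here $j|_{s=0}=1+O(\varepsilon)$. To bound the integral we need three estimates. Below, $C$ denotes constants independent of $\theta$.

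First we bound $\chi_{\rm out}$. Let $m(\xi)$ equal $\xi^{-\nu}$ for $\xi\le1$ and $\xi^{-1/2}$ for $\xi\ge1$. Then $|H_\nu^{(1)}|\le Cm$ and $|J_\nu|\le C\min(\xi^\nu,\xi^{-1/2})$. Treating $U+\varepsilon e^{-s}/4$ as a source turns (4.3) into a Volterra equation from infinity. Its kernel obeys

$$
\pi\big|J_\nu(\xi)Y_\nu(\xi')-Y_\nu(\xi)J_\nu(\xi')\big|\le C\,\frac{m(\xi)}{m(\xi')}\qquad(\xi'\ge\xi).
$$

The source is bounded by $Ce^{-s}$ for $s\ge1$, so Gronwall's inequality gives $|\chi_{\rm out}|\le Cm(\xi)$ there. On $0<s\le1$ the equation has a regular singular point with exponents $\frac12\pm i(a+b)$. Continuing inward therefore gives $|\chi_{\rm out}|\le C\varepsilon^{-\nu/2}s^{1/2}$.

Second, $u$ satisfies $(e^{\nu s}u')'=-e^{\nu s}Uu$. Integrating once gives $|u'|\le Cs\,e^{-\nu_*s}$ for $s\ge1$, where $\nu_*=\min(\nu,1)$. For $s\le1$, (4.8) gives $|u'|\le Cs^{-1/2}$.

Third, $j'$ is proportional to $\xi^{1-\nu}J_{\nu+1}(\xi)$. Hence $|j'|\le C\xi^2$ for $\xi\le1$, and $|j'|\le C\xi^{1/2-\nu}$ for $\xi\ge1$.

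With these estimates, the region $s\le1$ and the second term of (4.10) each contribute $O(\varepsilon^{1-\nu/2})$ to the integral. The rest is at most

$$
C\varepsilon^{-\nu/2}\int_1^\infty ds\;s\,e^{-\nu_*s}\min(\varepsilon e^s,1)\le C\,\varepsilon^{\nu_*-\nu/2}\ln^2\varepsilon . \tag{4.12}
$$

By (4.5), $(1-\nu_*)\ln\varepsilon\to0$, so $\varepsilon^{\nu_*}\le C\varepsilon$. Also $|u(\infty)|$ is bounded away from zero. The first term on the right of (4.11) thus gives $W$ with relative error $O(\varepsilon\ln^2\varepsilon)$.

Define

$$
D_h(a,b)=e^{-\pi(a+b)}\,\frac{|\Gamma(h+ia)\,\Gamma(h+ib)|^2}{\Gamma(2h)^2}. \tag{4.13}
$$

We combine (4.1), (4.7) and (4.9), use $|\Gamma(1-iy)|^2=\pi y/\sinh\pi y$, and take $r_0^2$ from (2.5). This yields

$$
n_l^{H}=\frac1{\Gamma(\nu)^2}\Big(\frac{\pi^2q_1q_5\,\omega^2T^2}{v}\Big)^{\nu}D_{\hat h}(\hat a,\hat b)\,\big[1+O(\theta^2\ln^2\theta)\big]. \tag{4.14}
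$$

The leading order rate $n_l^{(0)}$ is obtained by setting $\nu=w$ and $v=1$. For $l=0$ it is (1.1).

## 5. String Emission

For a particle propagating in flat space, the golden rule gives

$$
n_l\propto\omega^{2w}\,\widetilde G,\qquad \widetilde G=\int dt\,dx\;e^{-i\kappa_0t+i\kappa_5x}\,\langle\mathcal O_l(t,x)\,\mathcal O_l^\dagger(0)\rangle_T . \tag{5.1}
$$

Apart from (3.6), there are two corrections at order $\alpha$. The interaction (3.3) changes the correlator, and closed string exchange changes the wave function of the particle. Rescattering of the particle off the string is of relative order $q_1q_5\omega^4$ and can be dropped.

### 5.1. The Thermal Correlator

In the free theory the Euclidean correlator is

$$
G_h=\Big(\frac{\pi T}{|\sinh\pi Tz|}\Big)^{4h}. \tag{5.2}
$$

For the calculation we use units with $\pi T=1$, so that $\tau$ has period $\pi$ and $\alpha=\theta$.

We need the three-point function of $\Psi$ with the two operators. Begin on the plane, with coordinate $\zeta$ and the operators at $0$ and $\infty$. Since $\Psi$ is permutation invariant, we may fix the cycle. The $N-w$ spectator strands are then in their vacuum. On the other $w$ strands, $\mathcal T_A$ is a sum of modes $L_{n/w}$ with an overall factor $1/w$. Only $L_0$ and $\bar L_0$ contribute to expectation values in a state of definite left and right weights. On these strands, therefore,

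$$
\langle\mathcal T_A\rangle=\frac{h}{w\zeta^2},\qquad \langle\mathcal T_A\bar{\mathcal T}_A\rangle=\frac{h^2}{w^2|\zeta|^4}.
$$

Now map to the cylinder, with coordinate $y$ and the operators at $z_1$ and $z_2$, by $\zeta=\sinh(y-z_1)/\sinh(y-z_2)$. This is a Möbius function of $e^{2y}$, so the Schwarzian derivative shifts each $\mathcal T_A$ by $-1$. We obtain

$$
\frac{\langle\Psi(y)\,\mathcal O_l(z_1)\,\mathcal O_l^\dagger(z_2)\rangle}{G_h}=N-h\,(p^2+\bar p^2)+\frac{h^2}{w}|p|^4, \tag{5.3}
$$

where

$$
p=\partial_y\ln\zeta=\coth(y-z_1)-\coth(y-z_2).
$$

The constant $N$ cancels against the partition function. With $z=z_1-z_2=x+i\tau$, the first order correction is

$$
\frac{\delta G}{G_h}=\frac\theta\pi\int d^2y\,\Big[\frac{h^2}{w}|p|^4-h\,(p^2+\bar p^2)\Big]. \tag{5.4}
$$

The measure is the ordinary area element. We regulate the integral by removing discs of radius $\ell$ around $z_1$ and $z_2$.

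Comparing poles and the behavior at infinity shows that

$$
p^2=\Sigma-2p\coth z,\qquad \Sigma=-\partial_y\big[\coth(y-z_1)+\coth(y-z_2)\big]. \tag{5.5}
$$

Also $p=\partial_y\ln|\zeta|^2$, while $\bar p$ and $\bar\Sigma$ are annihilated by $\partial_y$ outside the discs. Every integrand is thus a total derivative, and we can use

$$
\int d^2y\;\partial_yf=\frac12\int_0^\pi d\,{\rm Im}\,y\;\,f\,\Big|_{{\rm Re}\,y=-\infty}^{{\rm Re}\,y=+\infty}-\frac\ell2\sum_{i=1,2}\int_0^{2\pi}d\varphi\;e^{-i\varphi}f(z_i+\ell e^{i\varphi}).
$$

Writing $L=\ln(|\sinh z|^2/\ell^2)$, we find as $\ell\to0$

$$
\int p=-2\pi x,\quad \int\Sigma=-2\pi,\quad \int|p|^2=2\pi L,\quad \int\Sigma\,\bar p=2\pi\coth z,\quad \int|\Sigma|^2=\frac{2\pi}{\ell^2}. \tag{5.6}
$$

The first two come from the ends of the cylinder and the last three from the discs. Together with (5.5) they give

$$
\int p^2=-2\pi+4\pi x\coth z,\qquad \int|p|^4=\frac{2\pi}{\ell^2}+8\pi\,|\coth z|^2\,(L-1). \tag{5.7}
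$$

When units are restored, the $1/\ell^2$ term multiplies $G_h$ by a constant independent of $T$. We absorb it in the normalization of $\mathcal O_l$.

The remaining terms can be written as derivatives of $G_h$. At separated points,

$$
\begin{gathered}
\partial_xG_h=-2h(\coth z+\coth\bar z)\,G_h,\qquad \partial\bar\partial G_h=4h^2|\coth z|^2G_h,\\
L\,\partial\bar\partial G_h=\partial\bar\partial(LG_h)+\frac1h\,\partial\bar\partial G_h,\qquad LG_h=-\frac12(\partial_h+4\ln\ell)\,G_h .
\end{gathered}
$$

Substituting (5.7) in (5.4) and restoring units, we arrive at

$$
\delta G=-\frac\alpha w\,\partial\bar\partial\Big(\partial_h+4\ln\ell+2-\frac2h\Big)G_h+2\theta\,(2h+x\,\partial_x)\,G_h . \tag{5.8}
$$

This form can be continued directly to real time by $\tau\to it+0$. Contact terms at $z=0$ do not contribute to the resulting Wightman function.

The Fourier transform of $G_h$ factorizes in $t\pm x$. Shift each contour by $-i/2T$ and use

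$$
\int_{-\infty}^\infty dy\,\frac{e^{-2iay}}{\cosh^{2h}y}=\frac{2^{2h-1}\,|\Gamma(h+ia)|^2}{\Gamma(2h)} .
$$

The result is

$$
\widetilde G_h=\tfrac12\,(2\pi T)^{4h-2}\,D_h(a,b). \tag{5.9}
$$

Under the transform, $\partial\bar\partial\to\omega^2/4$ and $x\partial_x\to-1-\kappa_5\partial_{\kappa_5}$.

The first term of (5.8) therefore shifts the weight by

$$
\delta h=-\frac{\alpha\omega^2}{4w}. \tag{5.10}
$$

It also contributes a constant of the form (3.6). At zero temperature (5.10) is the twisted sector shift of [17,18]. The second term of (5.8) is purely thermal. It multiplies the rate by $1+2\theta(2h-1)$ and replaces $\kappa_5$ by $(1-2\theta)\kappa_5$, leaving $\kappa_0$ unchanged. Since $2h-1=w$, to first order we have

$$
\widetilde G=\tfrac12(2\pi T)^{2w}\,(1+2\theta)^w\,(2\pi T\ell)^{4\delta h}\,D_{h+\delta h}(a',b'), \tag{5.11}
$$

up to a factor (3.6). Here

$$
a'+b'=a+b,\qquad a'-b'=(1-2\theta)(a-b). \tag{5.12}
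$$

### 5.2. The Outgoing Wave

To first order in $G_5$, the emitted particle feels the linearized field of the brane mass $M$. The energy of the excitations affects this field only at order $\omega^2r_0^2\sim\theta^2$. The wave equation is

$$
\frac1{r^3}\frac d{dr}\Big(r^3\frac{d\mathcal R}{dr}\Big)+\Big[\omega^2\Big(1+\frac{4G_5M}{\pi r^2}\Big)-\frac{l(l+2)}{r^2}\Big]\mathcal R=0 . \tag{5.13}
$$

By (2.3) the coefficient $4G_5M/\pi$, which is computed from the D-brane tensions, equals $\alpha$. To first order, the free mode $J_w(\omega r)/r$ is therefore replaced by $J_{w+2\delta h}(\omega r)/r$, with the same $\delta h$ as in (5.10).

We evaluate $\phi_l$ at a small radius $r_*$. The rate is then multiplied by

$$
\Big|\frac{J_{w+2\delta h}(\omega r_*)}{J_w(\omega r_*)}\Big|^2=1+4\delta h\Big[\ln\frac{\omega r_*}2-\psi(w+1)\Big]. \tag{5.14}
$$

The dependence on $\ell$ in (5.11) and on $r_*$ in (5.14) has the form (3.6), as it must. The two cutoffs and $c_l$ combine into a single constant $\Lambda_l$, with the dimensions of an area. The string rate to first order in $\theta$ is

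$$
n_l^{D}=K_l\,(\omega T)^{2w}\,(1+2\theta)^w\,(\Lambda_l\,\omega T)^{4\delta h}\,D_{h+\delta h}(a',b'). \tag{5.15}
$$

Here $K_l$ is the leading order normalization of the vertex. For the S-wave it was computed in [4], and equals $\pi^2q_1q_5$. For $l>0$ we do not compute it, since it cancels in $n_l/n_l^{(0)}$.

## 6. Comparison and Absorption

We can now compare (5.15) with (4.14), term by term.

- By (4.5) and (5.10), $\hat h=h+\delta h+O(\theta^2)$. The factor $1/w$ arises for the black hole from the centrifugal barrier, and for the string from the length of the twisted cycle.
- By (2.6), (4.6) and (5.12), $(\hat a,\hat b)=(a',b')+O(\theta^2)$.
- The normalizations agree, since $v^{-\nu}=(1+2\theta)^w+O(\theta^2)$.
- The powers of $\omega T$ agree, since $2\nu=2w+4\delta h+O(\theta^2)$.

What remains of (4.14) is $(\pi^2q_1q_5)^\nu/\Gamma(\nu)^2$, which is independent of the state and analytic in $\omega^2$ to this order. It is reproduced by

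$$
K_l=\frac{(\pi^2q_1q_5)^w}{(l!)^2},\qquad \Lambda_l=\pi\sqrt{q_1q_5}\;e^{-\psi(w)} . \tag{6.1}
$$

Hence $n_l^H=n_l^D\,[1+O(\theta^2\ln^2\theta)]$. To expand either side we use

$$
\partial_h\ln D_h=2\,{\rm Re}\big[\psi(h+ia)+\psi(h+ib)\big]-4\psi(2h),\qquad \partial_a\ln|\Gamma(h+ia)|^2=-2\,{\rm Im}\,\psi(h+ia).
$$

This gives (1.3).

In particular, take two states with the same $Q_1,Q_5$, and two momenta with the same $\omega$. Denoting the second state and momentum by a tilde,

$$
\frac{n_l^H}{\tilde n_l^H}=\frac{n_l^D}{\tilde n_l^D}\,\big[1+O(\theta^2\ln^2\theta)\big] \tag{6.2}
$$

for any values of $K_l$ and $\Lambda_l$.

Absorption agrees as well. The correction (5.8) leaves $\kappa_0$ untouched, so the correlator still satisfies detailed balance at temperature $T$. The string absorption probability, net of stimulated emission, is then $(e^{2\pi(a+b)}-1)\,n_l^D$. It follows that (1.3) also gives the ratio $P_l/P_l^{(0)}$, and for $l=0$ the correction to the cross section $\sigma_{\rm abs}=4\pi P_0/\omega^3$.

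Two limits of (1.3) are instructive, although they lie at the edges of the range in which we estimated the error. As $a,b\to0$ the S-wave correction tends to $1+2\theta$. By (3.4) this is also the correction to the entropy. The interacting string thus preserves the relation $\sigma_{\rm abs}=4G_5S$ at zero frequency.

As $T\to0$ we have ${\rm Re}[\psi(1+ia)+\psi(1+ib)]\to\ln ab$, and

$$
\sigma_{\rm abs}=\pi^3q_1q_5\,\omega\,\Big\{1-2\alpha\omega^2\Big[\ln\frac{\omega(q_1q_5)^{1/4}}2+\gamma_E-\frac12\Big]\Big\}. \tag{6.3}
$$

The logarithm has the magnitude found classically in [10]. The sign printed there is opposite to ours, which agrees with [9]. Half of this logarithm comes from the string and half from (5.14), whereas in [10] all of it was compared with a worldsheet integral. The two scales of the geometry are both present in the string picture: $q_1q_5$ enters through the vertex, and $q_1+q_5$ through the interaction.

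Finally, for $q_1\ll q_5$ the second line of (1.3) contains the terms that were missing from the string calculation of [9]. Its logarithm is their $-q_5\omega^2\ln(\omega r_0/2)$, and its digamma functions are the shifts they found in the arguments of the gamma functions. At temperatures well below $q_5^{-1/2}$, both are now accounted for.

## 7. Strong Coupling and Higher Orders

The string calculation was done at the orbifold point, far from the region of moduli space where supergravity is valid. Very little of it depends on that choice. Write

$$
\Psi=\frac1N\,\mathcal T_{\rm tot}\bar{\mathcal T}_{\rm tot}+\Phi . \tag{7.1}
$$

The operator $\Phi$ is a Virasoro primary of weights $(2,2)$. Conformal invariance fixes the contribution of the first term to (5.3) to be $(hp^2-N)(h\bar p^2-N)/N$. It fixes that of the second to be $|p|^4$ times a structure constant, which at the orbifold point is

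$$
C_{\mathcal O\mathcal O\Phi}=h^2\Big(\frac1w-\frac1N\Big). \tag{7.2}
$$

Our result therefore holds in any conformal field theory with the same central charge, weight and structure constant, however strongly coupled. The operators $\mathcal O_l$ and $\Phi$ belong to half-BPS multiplets, and the three-point functions of chiral primaries are not renormalized [23]. This is a natural explanation of the agreement, though the comparison in section 6 does not rely on it.

At second order the situation changes. Four-point functions enter, and so do new operators whose coefficients are not fixed by the tension. For $q_1\ll q_5$ the gravitational weight is

$$
\hat h=h-\frac{\alpha\omega^2}{4w}-\frac{\alpha^2\omega^4}{16w^3}+\dots, \tag{7.3}
$$

while the weight in a pure $T\bar T$ deformation is exactly linear in $\omega^2$ [16,17,24]. We therefore expect that the Nambu–Goto action alone will not suffice beyond the order considered here. Identifying the interaction responsible for the last term of (7.3) remains an open problem.
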